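\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}{\operatorname{av}}

\title{Invariance Principle and Local Limit Theorem\\ for Random Walks on Hyperplane Tessellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-scale behavior of simple random walk on the cells of a Poisson hyperplane
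tessellation of $\R^d$, for every $d\ge 2$. For almost every tessellation, the rescaled walk
converges to a nondegenerate Brownian motion, and its transition probabilities satisfy a uniform
Gaussian local limit theorem. The proof uses no independence. Both theorems hold for every
stationary ergodic hyperplane process of finite intensity that is almost surely simple and whose
normals span $\R^d$, with no mixing condition and no further moment condition. The probabilistic
estimates that such theorems usually require are replaced by inequalities valid for every simple
arrangement with bounded cells. We also obtain the asymptotics of the Green function and the
Liouville property, and we show that the walk is recurrent exactly when $d=2$.
\end{abstract}

\section{Introduction}

Fix $d\ge2$. By an \emph{arrangement} we mean a locally finite set $\cH$ of affine hyperplanes in
$\R^d$. It is \emph{simple} if any hyperplanes of $\cH$ that have a common point have linearly
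independent normals. Parallel hyperplanes are allowed. The connected components of
$\R^d\setminus\bigcup\cH$ are the \emph{chambers}, or cells, of $\cH$. They form the vertex set of
the \emph{chamber graph} $G=(V,E)$, which has one edge for each facet shared by two chambers.

When all chambers are bounded, $G$ is locally finite. The \emph{simple random walk}
$(X_t)_{t\ge0}$ stays in a chamber for an exponential time of mean one and then leaves through a
uniformly chosen facet. We write $P_C$ for its law when it starts in $C$, and
\[
    p_t(C,C'):=\frac{P_C(X_t=C')}{\deg C'}
\]
for its heat kernel. The subject of this paper is the behavior of $X_t$ and $p_t$ as $t\to\infty$
when $\cH$ is a fixed sample of a stationary random arrangement.

\subsection{Motivation}

The Poisson--Voronoi tessellation and the Poisson hyperplane tessellation are two of the basic
models of stochastic geometry; for the latter see \cite{HugSchneider}. For a walk in such a medium
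one asks whether it converges to Brownian motion in almost every sample of the medium, a statement
known as a \emph{quenched invariance principle}. A finer question is whether the probability of
being in one given cell follows the Gaussian density, which is a \emph{local limit theorem}.
Rousselle \cite{Rousselle} proved the invariance principle for the walk on Poisson--Voronoi cells.

The hyperplane model differs in that it has very long-range dependence. In the isotropic case, two
unit balls at distance $r$ are met by a common hyperplane with probability of order $1/r$, in every
dimension. The cells are also degenerate: they can be arbitrarily small, long or many-sided.
Stationarity and ergodicity alone do not overcome such difficulties. There are ergodic conductances
on $\Z^2$ for which the invariance principle holds in an averaged sense but not almost surely
\cite{BBT}. Even bounded independent conductances can have a heat kernel that decays more slowly than
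$t^{-d/2}$ in high dimensions \cite{BBHK}. We show that neither phenomenon occurs for simple
hyperplane arrangements, however strong the dependence is.

\subsection{Related Work}

The approximation of a reversible walk by a martingale goes back to Kipnis and Varadhan \cite{KV}
and to De Masi, Ferrari, Goldstein and Wick \cite{DFGW}; see the survey \cite{Biskup}. To make it
work in almost every environment one needs additional uniform estimates. For percolation clusters
this was done in \cite{SS,BB,MP}, and the local limit theorem is due to Barlow and Hambly
\cite{BH}. Procaccia, Rosenthal and Sapozhnikov \cite{PRS} treat correlated percolation models that
satisfy a decoupling inequality. Andres, Deuschel and Slowik \cite{ADS} and Deuschel, Nguyen and
Slowik \cite{DNS} treat ergodic conductances under moment conditions, on $\Z^d$ and on random
subgraphs of $\Z^d$ with suitable volume and isoperimetric properties. We follow these two papers in
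using an iteration argument to turn averaged bounds into uniform ones.

In the plane, Gwynne, Miller and Sheffield \cite{GMS} proved a very general invariance principle for
random cell configurations, under a moment condition on diameters, areas and degrees. We therefore
do not claim the planar Poisson invariance principle as new. By de Bruijn's construction
\cite{deBruijn}, the graph of a Penrose tiling is the chamber graph of an arrangement of five
families of parallel lines. The quenched invariance principle for this graph was proved by Bartha and
Telcs \cite{BT}.

On the deterministic side, Marc \cite{Marc} proved edge-isoperimetric inequalities with exponent
$(d-1)/d$ for finite arrangements in general position when $d=2$ and $d=3$. Our
Proposition~\ref{prop:iso} uses two techniques from that paper: facets are assigned to their lowest
vertices, and the Kruskal--Katona theorem is applied to a down-set attached to a set of chambers. We
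combine them with Haussler's shifting bound for edges in the hypercube \cite{Haussler}.

To our knowledge, neither the quenched invariance principle for $d\ge3$ nor the local limit theorem
for $d\ge 2$ was previously known, even for the isotropic Poisson hyperplane tessellation.

\subsection{Approach and main results}

We consider random arrangements that are stationary and ergodic, have finite intensity, and are almost
surely simple with normals spanning $\R^d$. Every nondegenerate stationary Poisson hyperplane process
is of this kind. Choose a point $x(C)$ in each chamber $C$.

Our first main result, Theorem~\ref{thm:qip}, says that for almost every $\cH$ the process
$x(X_{n^2t})/n$ converges to a Brownian motion with a deterministic, positive definite covariance
matrix $\Sigma$. The second, Theorem~\ref{thm:llt}, says that for almost every $\cH$ and every
chamber $C_0$,
\[
    \lim_{t\to\infty}\ \sup_{C\in V}\
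    \Bigl|\,t^{d/2}p_t(C_0,C)-\frac{1}{2d\lambda}\,\gamma\Bigl(\frac{x(C)}{\sqrt t}\Bigr)\Bigr|=0 .
\]
Here $\gamma$ is the centered Gaussian density with covariance $\Sigma$, and $\lambda$ is the mean
number of vertices of $\cH$ per unit volume. Corollary~\ref{cor:final} draws the consequences for
recurrence, harmonic functions and the Green function.

All uniform estimates in the proof are deterministic. An isoperimetric inequality gives the bound
$p_t\le c_d\,t^{-d/2}$ for every simple arrangement with bounded chambers
(Corollary~\ref{cor:heat}). It also gives a maximum principle (Proposition~\ref{prop:max}): a nearly
harmonic function that is close to a slowly varying function on most chambers is close to it on all
chambers. After that, only statements about most chambers are needed, and these follow from the
ergodic theorem.

Moment conditions are avoided by describing the position of a chamber through the hyperplanes that
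separate it from the origin. Counting them with their normals gives coordinates with bounded
increments. Counting them in $d$ narrow classes of directions gives a copy of $\Z^d$ inside $G$ with
bounded congestion, which supplies the compactness needed for the local limit theorem.

\section{Preliminaries and basic lemmas}

In this section and the next, $\cH$ is a fixed simple arrangement whose chambers are bounded. A
\emph{vertex of $\cH$} is a point lying on $d$ of its hyperplanes. We write $c_d$ for positive
constants that depend only on $d$ and may change from line to line.

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one end in $S$, let $e(S)$ be
the number of edges with both ends in $S$, and put $\mu(S):=\sum_{C\in S}\deg C$. The norms
$\|\cdot\|_1$ and $\|\cdot\|_2$ of functions on $V$ refer to the measure $\mu$. For adjacent
chambers we write $\nabla f(C,C'):=f(C')-f(C)$, and we set
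\[
    Lf(C):=\frac1{\deg C}\sum_{C'\sim C}\nabla f(C,C'),\qquad
    \cE(f,g):=\sum_{E}\nabla f\,\nabla g,\qquad \cE(f):=\cE(f,f).
\]
The function $f$ is \emph{harmonic} at $C$ if $Lf(C)=0$. If $g$ has finite support, or if
$f,g\in\ell^2(\mu)$, then
\begin{equation}\label{eq:green}
    \cE(f,g)=-\sum_{C\in V}\deg C\cdot Lf(C)\,g(C).
\end{equation}

\begin{obs}\label{obs:conn}
    If $Z\subset\R^d$ is compact and connected, then the chambers whose closures meet $Z$ induce a
    connected subgraph of $G$. In particular, $G$ is connected.
\end{obs}

Indeed, the chambers around a single point induce a hypercube. Hence different components of the
subgraph would cover disjoint nonempty closed subsets of $Z$.

Call $\xi\in\R^d$ \emph{generic} if it is not orthogonal to any line that is an intersection of
hyperplanes of $\cH$. For such $\xi$, the function $\langle\xi,\cdot\rangle$ attains its minimum on
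the closure of a chamber or facet $F$ at a single vertex of $\cH$, denoted by $\low(F)$.

\begin{lem}\label{lem:orient}
    The map $\low$ is a bijection from the chambers to the vertices of $\cH$. The edges of $G$ can be
    oriented so that every chamber has out-degree exactly $d$.
\end{lem}

\begin{proof}
    Let $v$ be a vertex of $\cH$. Choose affine coordinates $y_1,\dots,y_d$ that vanish on the $d$
    hyperplanes through $v$, with signs such that $\langle\xi,x-v\rangle=\sum_i a_iy_i$ and all $a_i>0$.
    Near $v$, the chambers are the orthants. By convexity, a chamber or facet incident with $v$ has
    $v$ as its lowest point if and only if it lies in $\{y\ge0\}$. This holds for exactly one chamber
    $C$ and for exactly $d$ facets, all of which are facets of $C$. Orient the corresponding $d$ edges
    away from $C$. Every facet has one lowest vertex, so every edge is oriented exactly once.
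\end{proof}

A family $\mathcal S\subseteq2^{[m]}$ \emph{shatters} a set $A$ if every subset of $A$ has the form
$A\cap B$ with $B\in\mathcal S$. A \emph{down-set} is a family closed under taking subsets. Let
$e(\mathcal S)$ be the number of pairs in $\mathcal S$ that differ in exactly one element. The next
lemma is contained in Haussler's shifting argument \cite{Haussler}. We include a short proof.

\begin{lem}\label{lem:shift}
    For every $\mathcal S\subseteq2^{[m]}$ there is a down-set $\cD$ of sets shattered by $\mathcal S$
    such that $|\cD|=|\mathcal S|$ and $e(\mathcal S)\le\sum_{A\in\cD}|A|$.
\end{lem}

\begin{proof}
    For $m=0$ put $\cD(\mathcal S):=\mathcal S$. For $m\ge1$ let
    $\mathcal S_0:=\{A\in\mathcal S: m\notin A\}$ and
    $\mathcal S_1:=\{A\setminus\{m\}: m\in A\in\mathcal S\}$. Let $\mathcal U$ be their union and
    $\mathcal I$ their intersection, and put
    \[
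        \cD(\mathcal S):=\cD(\mathcal U)\cup\{A\cup\{m\}:A\in\cD(\mathcal I)\}.
    \]
    By induction, $\cD(\cdot)$ preserves inclusions. So $\cD(\mathcal I)\subseteq\cD(\mathcal U)$, and
    $\cD(\mathcal S)$ is a down-set of size $|\mathcal U|+|\mathcal I|=|\mathcal S|$. If $\mathcal U$
    shatters $A$, then so does $\mathcal S$. If $\mathcal I$ shatters $A$, then $\mathcal S$ shatters
    $A\cup\{m\}$. The edge bound follows by induction from
    \[
        e(\mathcal S)=e(\mathcal S_0)+e(\mathcal S_1)+|\mathcal I|
        \le e(\mathcal U)+e(\mathcal I)+|\mathcal I|. \qedhere
    \]
\end{proof}

We need only the following weak form of the Kruskal--Katona theorem \cite{Kruskal,Katona}.

\begin{thm}[Kruskal--Katona]\label{thm:kk}
    A down-set with $N$ members of size $d$ has at least $N^{(d-1)/d}$ members of size $d-1$.
\end{thm}

\section{First results: a fixed arrangement}

The constants in this section do not depend on the sizes, shapes or degrees of the chambers. This is
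what will later allow us to dispense with quantitative assumptions on the law of $\cH$.

\begin{prop}\label{prop:iso}
    Every finite set $S$ of chambers satisfies
    \[
        \mu(S)\le(4d+1)\,|\partial S|^{d/(d-1)}.
    \]
\end{prop}

\begin{proof}
    Encode each chamber of $S$ by the set of hyperplanes that separate it from a fixed chamber. Adjacent
    chambers get sets that differ in one element. No set of size $d+1$ is shattered, because $d+1$
    hyperplanes cut $\R^d$ into fewer than $2^{d+1}$ parts. So the down-set $\cD$ of
    Lemma~\ref{lem:shift} consists of sets of size at most $d$. Let $M$ be the number of its members of size
    less than $d$.

    By Lemma~\ref{lem:orient}, exactly $d|S|$ edges have their tail in $S$. Of these, $e(S)$ have their
    head in $S$ and the others belong to $\partial S$. Therefore
    \[
        |\partial S|\ \ge\ d|S|-e(S)\ \ge\ \sum_{A\in\cD}(d-|A|)\ \ge\ M.
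    \]
    Theorem~\ref{thm:kk} gives $|S|=|\cD|\le M+M^{d/(d-1)}\le2|\partial S|^{d/(d-1)}$. Finally,
    $\mu(S)=2e(S)+|\partial S|\le2d|S|+|\partial S|$.
\end{proof}

The passage from isoperimetry to heat kernel bounds is classical \cite{Nash,Varopoulos}. We recall it
in the form that we need.

\begin{cor}\label{cor:heat}
    If $f$ vanishes outside a finite set $S$, then
    \begin{equation}\label{eq:fk}
        \|f\|_2^2\le c_d\,\mu(S)^{2/d}\,\cE(f).
    \end{equation}
    For every chamber $C_0$ and every $t>0$, the function $p_t:=p_t(C_0,\cdot)$ satisfies
    \begin{equation}\label{eq:heat}
        p_t\le c_d\,t^{-d/2},\qquad |Lp_t|\le c_d\,t^{-d/2-1},\qquad \cE(p_t)\le c_d\,t^{-d/2-1}.
    \end{equation}
    In particular, the walk is transient if $d\ge3$.
\end{cor}

\begin{proof}
    By Proposition~\ref{prop:iso}, every $T\subseteq S$ satisfies
    $\mu(T)\le c_d\,\mu(S)^{1/d}|\partial T|$. Apply this to $T=\{f^2>s\}$, integrate over $s>0$, and use
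    the Cauchy--Schwarz inequality:
    \[
        \|f\|_2^2\le c_d\,\mu(S)^{1/d}\sum_E|\nabla(f^2)|
        \le c_d\,\mu(S)^{1/d}\,\cE(f)^{1/2}\,\|f\|_2 .
    \]
    This proves \eqref{eq:fk}.

    Now let $f\ge0$ with $\|f\|_1=1$, and put $s:=\|f\|_2^2/4$. From $f^2\le(f-s)_+^2+2sf$ we get
    $\|f\|_2^2\le2\|(f-s)_+\|_2^2$. The support of $(f-s)_+$ has measure at most $1/s$, so \eqref{eq:fk}
    yields $\|f\|_2^{2+4/d}\le c_d\,\cE(f)$. Hence $q(t):=\|p_t\|_2^2$ satisfies
    $q'=-2\cE(p_t)\le-q^{1+2/d}/c_d$, and so $q(t)\le c_d\,t^{-d/2}$.

    With inner products in $\ell^2(\mu)$ we have
    \[
        p_t(C)=\bigl\langle p_{t/2},\,p_{t/2}(C,\cdot)\bigr\rangle,\qquad
        Lp_t(C)=\bigl\langle Le^{tL/3}p_{t/3},\,p_{t/3}(C,\cdot)\bigr\rangle .
    \]
    The operator $L$ is self-adjoint and nonpositive, so $Le^{sL}$ has norm at most $1/s$. This gives the
    first two bounds in \eqref{eq:heat}. The third follows from the second by \eqref{eq:green}, since
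    $\|p_t\|_1=1$.
\end{proof}

The next statement bounds the height of an exceptional set in terms of its measure. Its proof is
Stampacchia's truncation argument \cite{Stampacchia}. We shall apply it three times.

\begin{prop}\label{prop:max}
    Let $f,\psi\colon V\to\R$, let $k\in\R$ and let $a,b\ge0$. Suppose that $S:=\{f-\psi>k\}$ is finite,
    that $Lf\ge-a$ on $S$, and that $|\nabla\psi|\le b$ on every edge. Then
    \[
        \sup_V\,(f-\psi)\le k+c_d\bigl(b\,\mu(S)^{1/d}+a\,\mu(S)^{2/d}\bigr).
    \]
\end{prop}

\begin{proof}
    For $s\ge k$ put $\varphi:=(f-\psi-s)_+$ and $m(s):=\mu\{f-\psi>s\}$. At most $m(s)$ edges meet the
    support of $\varphi$. On each edge $(\nabla\varphi)^2\le\nabla(f-\psi)\,\nabla\varphi$, so
    \eqref{eq:green} gives
    \[
        \cE(\varphi)\le\cE(f,\varphi)-\cE(\psi,\varphi)
        \le a\|\varphi\|_1+b\,m(s)^{1/2}\cE(\varphi)^{1/2}.
    \]
    By \eqref{eq:fk}, $\|\varphi\|_1\le m(s)^{1/2}\|\varphi\|_2\le c_d\,m(s)^{1/2+1/d}\cE(\varphi)^{1/2}$.
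    Thus $\cE(\varphi)^{1/2}\le c_d\,m(s)^{1/2}(b+a\,m(s)^{1/d})$. A second application of \eqref{eq:fk}
    gives
    \[
        \|\varphi\|_2\le m(s)^{1/2}\delta(s),\qquad\text{where }
        \delta(s):=c_d\bigl(b\,m(s)^{1/d}+a\,m(s)^{2/d}\bigr).
    \]
    By Chebyshev's inequality, $m(s+2\delta(s))\le m(s)/4$.

    Define $s_0:=k$ and $s_{i+1}:=s_i+2\delta(s_i)$. Then $m(s_i)\le4^{-i}\mu(S)$, so $m(s_i)=0$ for large
    $i$. Moreover $\delta(s_i)\le4^{-i/d}\delta(k)$, so all $s_i$ are at most $k+c_d\,\delta(k)$.
\end{proof}

\section{Random arrangements}

\begin{defi}\label{def:regular}
    A random arrangement $\cH$ in $\R^d$ is \emph{regular} if
    \begin{enumerate}[(i)]
        \item its law is invariant and ergodic under the translations of $\R^d$;
        \item the expected number of its hyperplanes that meet the unit ball is finite;
        \item almost surely it is simple and its normals span $\R^d$.
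    \end{enumerate}
\end{defi}

A stationary Poisson hyperplane process is regular unless its hyperplanes are all parallel to a
common line; see Lemma~\ref{lem:poisson}. From now on $\cH$ is regular. Constants denoted by $c$ may
depend on its law, and the scaling parameter $n$ is a positive real number.

We use the spatial ergodic theorem in the following form \cite[Section~12.2]{DVJ}. Let $M$ be a
stationary ergodic random measure on $\R^d$ of intensity $\alpha$. If $\alpha<\infty$, then almost
surely the measures $B\mapsto n^{-d}M(nB)$ converge vaguely to $\alpha$ times Lebesgue measure. If
$\alpha=\infty$, truncation shows that $n^{-d}M(nB)\to\infty$ almost surely for the unit ball $B$.

We begin by constructing coordinates on the chamber graph. Write
$H(u,r):=\{x:\langle u,x\rangle=r\}$ for $u\in\Sph$ and $r\in\R$. Sums over $(u,r)$ run over all pairs
with $H(u,r)\in\cH$, so each hyperplane occurs twice. By (i) and (ii) there is a finite even measure
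$\sigma$ on $\Sph$ such that
\[
    \Ex\sum_{(u,r)}\mathbf 1[u\in U]\,\vol_{d-1}\bigl(H(u,r)\cap B\bigr)=\sigma(U)\vol_d(B)
\]
for all Borel sets $U$ and $B$. By (iii), the support of $\sigma$ spans $\R^d$.

Almost surely the origin lies on no hyperplane. For an odd function $\theta$ on $\Sph$ and a chamber
$C$, take any $x\in C$ and put
\[
    \Phi_\theta(C):=\sum_{(u,r)}\theta(u)\,\mathbf 1\bigl[0<r<\langle u,x\rangle\bigr].
\]
This is a sum over the hyperplanes that separate $C$ from the origin. If $u$ is the normal of the
common facet of $C$ and $C'$ that points into $C'$, then $\nabla\Phi_\theta(C,C')=\theta(u)$.

\begin{lem}\label{lem:lln}
    Almost surely the measures $\nu_n:=\frac1n\sum_{(u,r)}\delta_{(u,r/n)}$ converge vaguely to
    $\sigma\otimes dr$. If $\theta$ is odd, bounded, Borel and continuous $\sigma$-almost everywhere, then
    \[
        \Phi_\theta(C)=\frac12\int\theta(u)\,\langle u,x\rangle\,\sigma(du)+o(|x|)
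    \]
    as $|x|\to\infty$, uniformly over chambers $C$ and points $x\in\overline C$.
\end{lem}

\begin{proof}
    Apply the ergodic theorem to the measures $\sum_{(u,r)}g(u)\vol_{d-1}|_{H(u,r)}$, with $g$ in a countable
    dense set of nonnegative continuous functions. It follows that
    \[
        \frac1n\sum_{(u,r)}\delta_u\otimes\vol_{d-1}|_{H(u,r/n)}\longrightarrow\sigma\otimes\vol_d
    \]
    vaguely on $\Sph\times\R^d$, almost surely. Choose a continuous compactly supported $\zeta$ with
    $\int_{\R^{d-1}}\zeta(|y|)\,dy=1$. For a continuous compactly supported $\varphi$ on $\Sph\times\R$,
    test this convergence against
    $\varphi(u,\langle u,x\rangle)\,\zeta(|x-\langle u,x\rangle u|)$. The result is
    $\int\varphi\,d\nu_n\to\int\varphi\,d\sigma\,dr$.

    Now let $x_j\in C_j$ with $n_j:=|x_j|\to\infty$ and $x_j/n_j\to y$. Then
    \[
        \frac{\Phi_\theta(C_j)}{n_j}
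        =\int\theta(u)\,\mathbf 1\bigl[0<r<\langle u,x_j/n_j\rangle\bigr]\,d\nu_{n_j}
        \longrightarrow\int\theta(u)\,\langle u,y\rangle_+\,\sigma(du).
    \]
    Indeed, the integrands are bounded and have a common compact support, and the discontinuities of
    $\theta$ and the sets $\{r=0\}$ and $\{r=\langle u,y\rangle\}$ are null for $\sigma\otimes dr$. Since
    $\theta$ is odd and $\sigma$ is even, the limit equals $\frac12\int\theta(u)\langle u,y\rangle\sigma(du)$.
    Compactness of the sphere gives the estimate for $x\in C$, and continuity extends it to $\overline C$.
\end{proof}

The matrix $A:=\frac12\int uu^{\top}\sigma(du)$ is positive definite. Define
\[
    z:=A^{-1}\Phi_{\mathrm{id}}\colon V\to\R^d .
\]
Up to the factor $A^{-1}$, this is the map by which de Bruijn \cite{deBruijn} passes from a pentagrid to
a rhombus tiling. With $\kappa:=\|A^{-1}\|$ we have
\begin{equation}\label{eq:z}
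    |\nabla z|\le\kappa,\qquad z(C)=x+o(|x|)\quad\text{for }x\in\overline C,\ |x|\to\infty .
\end{equation}
In particular all chambers are bounded, so Sections~2 and~3 apply almost surely.

By Lemma~\ref{lem:lln}, the ball of radius $n$ meets $O(n)$ hyperplanes and hence contains $O(n^d)$
vertices of $\cH$. So the intensity $\lambda$ of the vertices is finite, and it is clearly positive. By
Fubini's theorem we can fix a vector $\xi$ that is almost surely generic. The map $\low$ and the
orientation of Lemma~\ref{lem:orient} then commute with translations. By stationarity, the mean numbers
of heads and of tails per unit volume agree, and therefore
\[
    \rho:=\Ex\sum_{\low(C)\in[0,1)^d}\deg C=2d\lambda .
\]

A random function $g$ on $V$ is \emph{stationary} if $g(C)$ is a measurable function of the translated
arrangement $\cH-\low(C)$. Its average is
\[
    \av(g):=\rho^{-1}\,\Ex\sum_{\low(C)\in[0,1)^d}\deg C\cdot g(C).
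\]
Similarly, a function $F$ on oriented edges is stationary if $F(C,C')$ is a measurable function of
$\cH-\low(C)$ and $\low(C')-\low(C)$. For such $F$ put
\[
    \|F\|_{\av}^2:=\av\Bigl(C\mapsto\frac1{\deg C}\sum_{C'\sim C}|F(C,C')|^2\Bigr).
\]
If $g\ge0$ is stationary and $\av(g)<\infty$, then almost surely
\begin{equation}\label{eq:erg}
    n^{-d}\sum_{C\in V}\deg C\cdot g(C)\,\delta_{z(C)/n}\longrightarrow\rho\av(g)\vol_d
    \qquad\text{vaguely}.
\end{equation}
With $\low(C)$ in place of $z(C)$ this is the ergodic theorem, and \eqref{eq:z} permits the replacement.
We write $B_r:=\{C:|z(C)|\le r\}$. By \eqref{eq:erg}, $\mu(B_r)/r^d$ converges to a deterministic
positive constant.

The following standard lemma is proved in the Appendix.

\begin{lem}\label{lem:harm}
    There are a random function $h\colon V\to\R^d$ with stationary gradient and a deterministic matrix
    $\Sigma$ with the following properties.
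    \begin{enumerate}[(a)]
        \item Almost surely $h$ is harmonic on $V$.
        \item For each $\varepsilon>0$ there is a bounded stationary $g$ with
              $\|\nabla(z-h-g)\|_{\av}\le\varepsilon$.
        \item For almost every $\cH$ and every $C_0\in V$, the process $(h(X_{n^2t})/n)_{t\ge0}$ converges in
              law under $P_{C_0}$ to a Brownian motion with covariance $\Sigma$.
    \end{enumerate}
\end{lem}

It remains to compare $z$ with $h$ along the walk. We do this through a third function, which is
uniformly close to $z$ and close to $h$ in energy. Let $w_n\colon V\to\R^d$ be the unique function that
vanishes outside $B_n$ and for which $z-w_n$ is harmonic on $B_n$. Let $E_n$ be the set of edges with at
least one end in $B_n$.

\begin{lem}\label{lem:corr}
    Almost surely,
    \[
        \max_V|w_n|=o(n)\qquad\text{and}\qquad\sum_{E_n}|\nabla(z-h-w_n)|^2=o(n^d).
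    \]
\end{lem}

\begin{proof}
    Take $g$ as in Lemma~\ref{lem:harm}(b) and put $g_n:=g\mathbf 1_{B_n}$. On $E_n$, the gradients of
    $g_n$ and $g$ differ only on $\partial B_n$. The difference is bounded, and
    $|\partial B_n|\le\mu(B_n\setminus B_{n-\kappa})=o(n^d)$. So \eqref{eq:erg} gives, for large $n$,
    \[
        \sum_{E_n}|\nabla(z-h-g_n)|^2\le c\,\varepsilon^2n^d .
    \]
    The function $z-h-w_n$ is harmonic on $B_n$, and $w_n-g_n$ vanishes outside $B_n$. By
    \eqref{eq:green} their gradients are orthogonal, so the left side equals
    \[
        \sum_{E_n}|\nabla(z-h-w_n)|^2+\cE(w_n-g_n).
    \]
    Letting $\varepsilon\to0$ along a sequence proves the second assertion.

    We also get $\cE(w_n-g_n)\le c\,\varepsilon^2n^d$, and then \eqref{eq:fk} gives
    $\|w_n-g_n\|_2^2\le c\,\varepsilon^2n^{d+2}$. As $\|g_n\|_2^2=O(n^d)$, we conclude that
    $\|w_n\|_2^2=o(n^{d+2})$. Hence $\mu\{|w_n|>\delta n\}=o(n^d)$ for every $\delta>0$. Apply
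    Proposition~\ref{prop:max} in each coordinate, with $f=\pm(w_n-z)$, $\psi=\mp z$, $k=\delta n$, $a=0$
    and $b=\kappa$. It shows that every coordinate of $w_n$ has absolute value at most $\delta n+o(n)$.
\end{proof}

The heat kernel bound is useful only after a time of order $n^2$. The next lemma controls the walk
before that time.

\begin{lem}\label{lem:exit}
    Let $\tau_r$ be the exit time from $B_{2r}$. Almost surely, for every $C_0\in V$ and $\delta>0$,
    \[
        \limsup_{r\to\infty}P_{C_0}(\tau_r\le\delta r^2)\le c\,\delta^{1/(d+2)} .
    \]
\end{lem}

\begin{proof}
    Let $f(C)$ be the expectation of $\exp(-\tau_r/(\delta r^2))$ under $P_C$. Then $0\le f\le1$, and
    $Lf=f/(\delta r^2)$ on $B_{2r}$. Put $\eta:=\min\{1,(2-|z|/r)_+\}$. On an edge $CC'$,
    \[
        \nabla f\,\nabla(\eta^2f)=\bigl(\nabla(\eta f)\bigr)^2-f(C)f(C')(\nabla\eta)^2\ge-(\nabla\eta)^2 .
    \]
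    Together with \eqref{eq:green}, this gives for large $r$
    \[
        \|\eta f\|_2^2=-\delta r^2\,\cE(f,\eta^2f)\le\delta r^2\,\cE(\eta)
        \le\delta\kappa^2\mu(B_{2r})\le c\,\delta r^d .
    \]
    Let $\psi:=|z|/r$ and $k:=\delta^{1/(d+2)}$. The set $\{f-\psi>k\}$ is contained in $B_r\cap\{f>k\}$,
    so it has measure at most $c\,\delta k^{-2}r^d=c\,(kr)^d$. Proposition~\ref{prop:max}, with $a=0$ and
    $b=\kappa/r$, yields $f(C_0)\le|z(C_0)|/r+ck$. Finally, $P_{C_0}(\tau_r\le\delta r^2)\le3f(C_0)$ by
    Markov's inequality.
\end{proof}

We can now prove the first main theorem. Here and below, $x(C)$ is an arbitrary point of $\overline C$.

\begin{thm}\label{thm:qip}
    Let $\cH$ be a regular random arrangement in $\R^d$. There is a deterministic positive definite matrix
    $\Sigma$ such that, for almost every $\cH$ and every chamber $C_0$, the process
    \[
        \bigl(x(X_{n^2t})/n\bigr)_{t\ge0}
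    \]
    converges in law under $P_{C_0}$, in the Skorokhod topology, to a Brownian motion with covariance
    $\Sigma$.
\end{thm}

\begin{proof}
    Fix an arrangement for which the preceding lemmas hold, a chamber $C_0$, and $T>0$.

    \begin{claim}\label{clm:close}
        As $n\to\infty$, $\ n^{-1}\sup_{t\le Tn^2}|z(X_t)-h(X_t)|\to0$ in $P_{C_0}$-probability.
    \end{claim}

    \begin{proof}
        Let $0<\varepsilon<1$. By Lemmas~\ref{lem:harm}(c) and~\ref{lem:exit}, we can choose $R>8$ and
        $0<\delta<T$ such that, for large $n$, with probability at least $1-\varepsilon$,
        \begin{equation}\label{eq:event}
            \sup_{t\le Tn^2}|h(X_t)|\le\frac{Rn}2,\qquad
            \sup_{t\le\delta n^2}\bigl(|h(X_t)|+|z(X_t)|\bigr)\le\varepsilon n .
        \end{equation}
        Put $D:=z-h-w_{Rn}$, and let $\tau$ be the first time $t\ge\delta n^2$ with $X_t\notin B_{Rn}$. Since
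        $D$ is harmonic on $B_{Rn}$, the process $M_t:=D(X_{t\wedge\tau})-D(X_{\delta n^2})$, $t\ge\delta n^2$,
        is a martingale. Its second moment at time $Tn^2$ is at most
        \[
            \int_{\delta n^2}^{Tn^2}\sum_{C\in B_{Rn}}p_t(C_0,C)\sum_{C'\sim C}|\nabla D(C,C')|^2\,dt
            \ \le\ c_d\,Tn^2(\delta n^2)^{-d/2}\sum_{E_{Rn}}|\nabla D|^2=o(n^2),
        \]
        by \eqref{eq:heat} and Lemma~\ref{lem:corr}. By Doob's inequality, $|M_t|\le\varepsilon n$ for all
        $t\in[\delta n^2,Tn^2]$ with probability tending to one. Also $|w_{Rn}|\le\varepsilon n$ everywhere
        for large $n$.

        When these bounds and \eqref{eq:event} hold, we have $|z(X_t)-h(X_t)|\le4\varepsilon n$ for all
        $t\le\tau\wedge Tn^2$. At all such times $|z(X_t)|<Rn$, so $\tau>Tn^2$. This proves the claim.
    \end{proof}

    By the claim and Lemma~\ref{lem:harm}(c), $z(X_{n^2t})/n$ converges to Brownian motion with covariance
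    $\Sigma$. By \eqref{eq:z}, so does $x(X_{n^2t})/n$.

    For every ball $B\subset\R^d$, the bounds \eqref{eq:heat} and \eqref{eq:erg} give
    \[
        \limsup_{n\to\infty}P_{C_0}\bigl(z(X_{n^2})/n\in B\bigr)\le c_d\,\rho\vol_d(B).
    \]
    So the limiting Gaussian law has a bounded density, and $\Sigma$ is positive definite.
\end{proof}

For the local limit theorem we must exclude oscillations of the heat kernel on scales much smaller than
$\sqrt t$. Proposition~\ref{prop:iso} says nothing about the part of $\partial S$ that lies inside a
given ball, so a further geometric argument is needed.

\begin{prop}\label{prop:compact}
    Almost every $\cH$ has the following property. Let $M>0$, let $n$ run through a sequence tending to
    infinity, and let $f_n\colon V\to[0,M]$ satisfy $\cE(f_n)\le Mn^{d-2}$. Then there is a subsequence
    such that, for all $R,\varepsilon>0$, some continuous $\varphi\colon\R^d\to\R$ satisfies
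    \[
        \limsup_n\ n^{-d}\sum_{C\in B_{Rn}}\deg C\cdot\bigl|f_n(C)-\varphi(z(C)/n)\bigr|\le\varepsilon
    \]
    along this subsequence.
\end{prop}

\begin{proof}
    Choose linearly independent vectors $u_1,\dots,u_d$ in the support of $\sigma$, and put
    $\|x\|:=\max_j|\langle u_j,x\rangle|$. Let $U_j$ be an open spherical cap around $u_j$ with
    $\sigma$-null boundary, so small that $U_j\cap(-U_j)=\emptyset$ and
    \begin{equation}\label{eq:narrow}
        |\langle u-u_j,x\rangle|\le\tfrac12\|x\|\qquad\text{for all }u\in U_j,\ x\in\R^d .
    \end{equation}
    Define $\ell\colon V\to\Z^d$ by $\ell_j:=\Phi_{\theta_j}$, where
    $\theta_j:=\mathbf 1_{U_j}-\mathbf 1_{-U_j}$. Each $\ell_j$ changes by at most one along an edge. By
    Lemma~\ref{lem:lln} and \eqref{eq:z},
    \begin{equation}\label{eq:ell}
        \ell(C)=A'z(C)+o(|z(C)|),\qquad\text{where }(A'x)_j:=\int_{U_j}\langle u,x\rangle\,\sigma(du).
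    \end{equation}
    If $|\langle u_j,x\rangle|=\|x\|>0$, then $(A'x)_j\ne0$ by \eqref{eq:narrow}. So $A'$ is invertible,
    and the sets
    \[
        W_k:=\{C\in V:|\ell(C)-k|_\infty\le d+1\},\qquad k\in\Z^d,
    \]
    are finite.

    \begin{claim}\label{clm:grid}
        There are chambers $C_k\in W_k$ such that, whenever $k$ and $k'$ are neighbors in $\Z^d$, the chambers
        $C_k$ and $C_{k'}$ are joined by a path in $W_k$.
    \end{claim}

    \begin{proof}
        For $x\in\R^d$ and $s\in\R$ put
        \[
            N_j(x,s):=\sum_{(u,r):\,u\in U_j}
            \Bigl(\mathbf 1\bigl[r+\langle u_j-u,x\rangle<s\bigr]-\mathbf 1[r<0]\Bigr).
        \]
        Only finitely many terms are nonzero. As a function of $s$, this sum is nondecreasing and
        left-continuous. It tends to $\pm\infty$ as $s\to\pm\infty$, by Lemma~\ref{lem:lln} and
        $\sigma(U_j)>0$. If $x\in C$, then $\ell_j(C)=N_j(x,\langle u_j,x\rangle)$. More generally,
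        \begin{equation}\label{eq:between}
            N_j(x,s)\le\ell_j(C)\le N_j(x,s+)\qquad\text{for }x\in\overline C,\ s=\langle u_j,x\rangle .
        \end{equation}
        The outer terms differ by at most $d$, since at most $d$ hyperplanes pass through $x$.

        For $m\in\Z$ let $g_j(m,x):=\inf\{s:N_j(x,s)\ge m\}$. Extend $g_j$ to real values of the first
        argument by linear interpolation. By \eqref{eq:narrow},
        $N_j(x',s)\le N_j(x,s+\frac12\|x-x'\|)$, so $g_j$ is $\frac12$-Lipschitz in $x$ for the norm
        $\|\cdot\|$. By the contraction principle, for each $y\in\R^d$ the system
        \[
            \langle u_j,x\rangle=g_j(y_j,x),\qquad j=1,\dots,d,
        \]
        has a unique solution $x=\Gamma(y)$, and $\Gamma$ is continuous.

        Let $x=\Gamma(y)$, $s=\langle u_j,x\rangle$ and $m=\lfloor y_j\rfloor$. Then
        $g_j(m,x)\le s\le g_j(m+1,x)$, which implies $N_j(x,s)\le m\le N_j(x,s+)$. By \eqref{eq:between},
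        every chamber $C$ whose closure contains $\Gamma(y)$ satisfies
        $|\ell_j(C)-\lfloor y_j\rfloor|\le d$ for all $j$.

        Let $C_k$ be any chamber whose closure contains $\Gamma(k)$. All chambers whose closures meet the
        image under $\Gamma$ of the segment $[k,k']$ lie in $W_k$. By Observation~\ref{obs:conn} they contain
        the required path.
    \end{proof}

    We first extract a limit on the lattice. Put $F_n(k):=f_n(C_k)$. For each fixed $R$, the
    Cauchy--Schwarz inequality gives
    \begin{equation}\label{eq:l1}
        \sum_{E_{Rn}}|\nabla f_n|\le\bigl(\mu(B_{Rn})\,\cE(f_n)\bigr)^{1/2}=O(n^{d-1}).
    \end{equation}
    Every edge of $G$ lies in at most $(2d+3)^d$ of the sets $W_k$. So Claim~\ref{clm:grid},
    \eqref{eq:ell} and \eqref{eq:l1} show that
    \[
        \sum_{k\sim k',\ |k|\le Rn}|F_n(k)-F_n(k')|=O(n^{d-1})\qquad\text{for every fixed }R .
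    \]
    Thus the functions $y\mapsto F_n(\lfloor ny\rfloor)$ are uniformly bounded and have uniformly bounded
    variation on each ball. By the compactness theorem for functions of bounded variation, a subsequence
    converges in $L^1_{\mathrm{loc}}(\R^d)$ to some $F\colon\R^d\to[0,M]$. We pass to this subsequence.

    We now return from the lattice to the chambers. Call $k\in\Z^d$ \emph{$N$-good} if $W_k$ is contained in
    a connected set $Y_k\subset V$ with $\mu(Y_k)\le N$. Call a chamber $C$ $N$-good if $\ell(C)$ is. This
    property depends only on differences of values of $\ell$, so its indicator is stationary. Every chamber
    is $N$-good for large $N$, because $W_k$ is finite and $G$ is connected. Given $R$ and $\varepsilon$, we
    can therefore use \eqref{eq:erg} to fix $N$ such that, for large $n$, the chambers of $B_{Rn}$ that are not
    $N$-good have measure at most $\varepsilon n^d/(2M)$.

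    Let $k$ be $N$-good. Then $\mu(\ell^{-1}(k))\le N$. For $C\in\ell^{-1}(k)$, the difference
    $|f_n(C)-F_n(k)|$ is at most the sum of $|\nabla f_n|$ over the edges inside $Y_k$. On $Y_k$ we have
    $|\ell-k|_\infty\le N+d+1$, so each edge lies in boundedly many of the sets $Y_k$. Hence \eqref{eq:l1}
    gives
    \[
        \sum_{C\in B_{Rn}\ N\text{-good}}\deg C\cdot|f_n(C)-F_n(\ell(C))|=O(n^{d-1}).
    \]
    By \eqref{eq:ell} there is an $R'$ with $|\ell|\le R'n$ on $B_{Rn}$ for large $n$. Choose a continuous
    $\varphi_0\colon\R^d\to[0,M]$ with $\int_{|y|\le R'+1}|F-\varphi_0|\le\varepsilon/(2N)$. Then
    \[
        \sum_{C\in B_{Rn}\ N\text{-good}}\deg C\cdot\bigl|F_n(\ell(C))-\varphi_0(\ell(C)/n)\bigr|
        \le N\sum_{|k|\le R'n}|F_n(k)-\varphi_0(k/n)|\le\Bigl(\frac\varepsilon2+o(1)\Bigr)n^d .
    \]
    The chambers that are not $N$-good contribute at most $\varepsilon n^d/2$ to the sum in the proposition. By
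    \eqref{eq:ell}, the function $\varphi:=\varphi_0\circ A'$ has the required property.
\end{proof}

\begin{thm}\label{thm:llt}
    Let $\cH$ be a regular random arrangement in $\R^d$ with vertex intensity $\lambda$. Let $\gamma$ be
    the centered Gaussian density whose covariance is the matrix $\Sigma$ of Theorem~\ref{thm:qip}. Then,
    for almost every $\cH$ and every chamber $C_0$,
    \[
        \lim_{t\to\infty}\ \sup_{C\in V}\
        \Bigl|\,t^{d/2}p_t(C_0,C)-\frac1{2d\lambda}\,\gamma\Bigl(\frac{x(C)}{\sqrt t}\Bigr)\Bigr|=0 .
    \]
\end{thm}

\begin{proof}
    Write $t=n^2$ and put
    \[
        f_n:=n^dp_{n^2}(C_0,\cdot),\qquad\psi_n:=\rho^{-1}\gamma(z/n).
    \]
    The density $\gamma$ is Lipschitz and vanishes at infinity. So, by \eqref{eq:z}, it suffices to prove that
    $\sup_V|f_n-\psi_n|\to0$. By \eqref{eq:heat} and \eqref{eq:z},
    \begin{equation}\label{eq:apriori}
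        0\le f_n\le c,\qquad|Lf_n|\le c\,n^{-2},\qquad\cE(f_n)\le c\,n^{d-2},\qquad|\nabla\psi_n|\le c\,n^{-1}.
    \end{equation}

    \begin{claim}\label{clm:mean}
        For every $R>0$, $\ \sum_{C\in B_{Rn}}\deg C\cdot|f_n(C)-\psi_n(C)|=o(n^d)$.
    \end{claim}

    \begin{proof}
        It is enough to show that every sequence of values of $n$ tending to infinity has a subsequence along
        which this holds. Take the subsequence of Proposition~\ref{prop:compact}, and let $\varphi$ correspond
        to $R$ and $\varepsilon$. Let $\zeta$ be continuous, supported in $\{|y|<R\}$, with $|\zeta|\le1$. The sum
        \[
            n^{-d}\sum_{C\in V}\deg C\cdot f_n(C)\,\zeta(z(C)/n)
        \]
        is the expectation of $\zeta(z(X_{n^2})/n)$, so it tends to $\int\zeta\gamma$ by
        Theorem~\ref{thm:qip}. With $\varphi(z(C)/n)$ in place of $f_n(C)$ it tends to $\rho\int\zeta\varphi$,
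        by \eqref{eq:erg}. Hence $|\int\zeta(\gamma-\rho\varphi)|\le\varepsilon$ for all such $\zeta$, and so
        $\int_{|y|\le R}|\gamma-\rho\varphi|\le\varepsilon$. By \eqref{eq:erg} and the triangle inequality, the
        sum in the claim is at most $(2\varepsilon+o(1))n^d$. The subsequence does not depend on
        $\varepsilon$, so the claim follows.
    \end{proof}

    Fix $k>0$ and let $S_n:=\{|f_n-\psi_n|>k\}$. Let $R$ be so large that $\psi_n\le k$ outside $B_{Rn}$.
    By Claim~\ref{clm:mean}, $\mu(S_n\cap B_{Rn})=o(n^d)$. On $S_n\setminus B_{Rn}$ we have $f_n>k$, so
    \[
        \mu(S_n\setminus B_{Rn})\le k^{-1}n^d\,P_{C_0}(X_{n^2}\notin B_{Rn}).
    \]
    In particular $S_n$ is finite. Letting first $n$ and then $R$ tend to infinity, we obtain
    $\mu(S_n)=o(n^d)$ from Theorem~\ref{thm:qip}. Proposition~\ref{prop:max}, applied to $\pm f_n$ and
    $\pm\psi_n$ with the bounds \eqref{eq:apriori}, now gives
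    \[
        \sup_V|f_n-\psi_n|\le k+c\bigl(n^{-1}\mu(S_n)^{1/d}+n^{-2}\mu(S_n)^{2/d}\bigr)=k+o(1).
    \]
    Since $k$ is arbitrary, the theorem is proved.
\end{proof}

We end with some consequences for the potential theory of the chamber graph.

\begin{cor}\label{cor:final}
    For a regular random arrangement in $\R^d$, the following hold almost surely.
    \begin{enumerate}[(a)]
        \item The walk is recurrent if $d=2$ and transient if $d\ge3$.
        \item Every bounded harmonic function on $G$ is constant.
        \item If $d\ge3$, then for every $C_0$, as $|x(C)|\to\infty$,
              \[
                  \int_0^\infty p_t(C_0,C)\,dt=\bigl(1+o(1)\bigr)\,
                  \frac{\Gamma(d/2-1)}{4d\lambda\,\pi^{d/2}\sqrt{\det\Sigma}}\;
                  \bigl\langle x(C),\Sigma^{-1}x(C)\bigr\rangle^{1-d/2},
              \]
              where $\Gamma$ denotes the Gamma function.
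    \end{enumerate}
\end{cor}

\begin{proof}
    By Theorem~\ref{thm:llt}, $t^{d/2}p_t(C_0,C_0)$ has a positive limit, which gives (a).

    The function $\psi_n$ in Claim~\ref{clm:mean} does not depend on $C_0$. Together with the tightness of
    $z(X_{n^2})/n$, the claim shows that the laws of $X_t$ started from any two chambers have total variation
    distance tending to zero. This gives (b).

    For (c), let $q_m$ be the $m$-step heat kernel of the walk in discrete time. The sequence $q_{2m}(C,C)$ is
    nonincreasing. A Poisson variable of mean $m\ge1$ is even and at most $2m$ with probability bounded away
    from zero, so $q_{2m}(C,C)\le c\,p_m(C,C)$. By \eqref{eq:heat} and the Cauchy--Schwarz inequality,
    $q_m\le c\,m^{-d/2}$ everywhere. Hebisch and Saloff-Coste \cite[Theorem~2.1]{HSC} showed that, for a
    reversible nearest-neighbor walk, such a uniform bound implies
    \[
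        q_m(C_0,C)\le c\,m^{-d/2}\exp\bigl(-\operatorname{dist}_G(C_0,C)^2/(cm)\bigr).
    \]
    Put $n:=|x(C)|$. By \eqref{eq:z}, $\operatorname{dist}_G(C_0,C)\ge n/(2\kappa)$ for large $n$, and then
    $q_m(C_0,C)\le c\,n^{-d}$ for all $m$. Averaging over $m$ gives $p_t(C_0,C)\le c\,n^{-d}$ for all $t$.

    So the times $t\le\delta n^2$ contribute at most $c\,\delta n^{2-d}$ to the integral. By \eqref{eq:heat},
    the times $t\ge n^2/\delta$ contribute at most $c\,\delta^{d/2-1}n^{2-d}$. In the remaining range we use
    Theorem~\ref{thm:llt}. Now let $\delta\to0$ and use
    $\int_0^\infty(2\pi t)^{-d/2}e^{-s/(2t)}\,dt=\Gamma(d/2-1)\,s^{1-d/2}/(2\pi^{d/2})$.
\end{proof}

\section{Concluding Remarks and Further Directions}

Comparing Theorem~\ref{thm:llt} with \eqref{eq:heat} gives
\[
    \det\Sigma\ge\frac1{c_d\,\lambda^2}
\]
for every regular random arrangement. Thus no dependence between the hyperplanes can make the
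diffusion arbitrarily slow relative to the density of vertices. It would be interesting to find the
smallest possible value of $\lambda^2\det\Sigma$, which is invariant under linear maps. For the
isotropic Poisson process, $\Sigma$ is a multiple of the identity, but we do not know the factor.

Our proofs give no rate of convergence, because the ergodic theorem provides none. For the Poisson
process one may expect a polynomial rate, and the slow decay of correlations should affect its exponent.

Finally, we do not know whether simplicity can be dropped from Definition~\ref{def:regular}. It cannot
be dropped from Proposition~\ref{prop:iso}, as Marc's example of a convex polygon with all its diagonals
shows \cite{Marc}. A stationary arrangement might contain such configurations at all scales, and they
could act as traps for the walk.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:harm}]
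    This is the usual construction of harmonic coordinates \cite{KV,DFGW,Biskup}. The stationary
    antisymmetric functions $F$ on oriented edges with values in $\R^d$ and $\|F\|_{\av}<\infty$ form a
    Hilbert space. It contains $\nabla z$, which is bounded. Let $\Psi$ be the orthogonal projection of
    $\nabla z$ onto the closure of the gradients of bounded stationary functions, and put $F:=\nabla z-\Psi$.

    A sequence that converges in this space has a subsequence that almost surely converges on every edge.
    Hence $\Psi$, and therefore $F$, sums to zero around every cycle of $G$. So $F=\nabla h$ for some
    $h\colon V\to\R^d$, and (b) holds by construction.

    For bounded stationary $g$, exchanging the two ends of each edge and using stationarity shows that the
    inner product of $F$ and $\nabla g$ equals $-2\av(\langle Lh,g\rangle)$. It vanishes for all such $g$, so
    $Lh=0$. This proves (a).

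    Let $(Y_i)_{i\ge0}$ be the sequence of chambers visited by the walk. The translated arrangements
    $\cH-\low(Y_i)$ form a Markov chain. By the same exchange of ends, it is reversible for the probability
    measure defined by $\av$. An invariant function of this chain takes equal values on adjacent chambers,
    and hence on all chambers. It is then a translation-invariant function of $\cH$, so it is constant. The
    chain is therefore ergodic. Put
    \[
        Q(C):=\frac1{\deg C}\sum_{C'\sim C}F(C,C')F(C,C')^{\top},\qquad
        Q_K(C):=\frac1{\deg C}\sum_{C'\sim C}|F(C,C')|^2\,\mathbf 1\bigl[|F(C,C')|>K\bigr],
    \]
    and $\Sigma:=\av(Q)$. By Birkhoff's theorem, $\frac1m\sum_{i<m}Q(Y_i)\to\Sigma$ and
    $\frac1m\sum_{i<m}Q_K(Y_i)\to\av(Q_K)$ for all integers $K$. A stationary set of starting chambers with
    average zero is almost surely empty. So these limits hold $P_{C_0}$-almost surely, for almost every $\cH$ and
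    every $C_0$.

    Since $\av(Q_K)\to0$ as $K\to\infty$, the martingale $h(Y_m)$ has converging conditional covariances and
    satisfies the conditional Lindeberg condition. The functional central limit theorem for martingales
    \cite{Helland} gives the convergence of $h(Y_{\lfloor n^2t\rfloor})/n$. The number of jumps of $X$ up to time
    $n^2t$ is $n^2t+o(n^2)$, locally uniformly in $t$, and (c) follows.
\end{proof}

\begin{lem}\label{lem:poisson}
    Let $\sigma$ be a finite even measure on $\Sph$ whose support spans $\R^d$. Let $\cH$ consist of the
    hyperplanes $H(u,r)$, where $(u,r)$ runs through a Poisson process on $\Sph\times\R$ with intensity
    $\frac12\sigma\otimes dr$. Then $\cH$ is regular.
\end{lem}

\begin{proof}
    These facts are standard; see \cite{HugSchneider}. Stationarity, finite intensity and the spanning
    condition are immediate. Hyperplanes with given linearly dependent normals have a common point only if their
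    offsets satisfy a nontrivial linear equation. The offsets have a density, so $\cH$ is almost surely simple.

    For ergodicity, let $B$ be a ball of radius $R$. Consider one event determined by the hyperplanes that
    meet $B$ and another determined by those that meet $B+x$. Their covariance is at most a constant times the
    expected number of hyperplanes that meet both balls. This number is
    \[
        \frac12\int\bigl(2R-|\langle u,x\rangle|\bigr)_+\,\sigma(du).
    \]
    By dominated convergence, its average over $|x|\le n$ tends to zero as $n\to\infty$. Such events generate
    the $\sigma$-field, so $\cH$ is ergodic.
\end{proof}

\end{document}
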